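# The monodromy kernel of plane quartics via the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. M. Harris proved that the kernel of the monodromy of the universal smooth plane quartic is $F_\infty\times\mathbb Z/3$, using Weil–Petersson geometry and relative Morse theory. We prove the full theorem without either. The geometric input is Teichmüller's theorem and the triangle inequality.

## 1. Introduction

Let $\Gamma_g$ be the mapping class group of a closed oriented surface $\Sigma_g$ of genus $g\ge3$. Fix a hyperelliptic involution $\iota\in\Gamma_g$, with centralizer $\mathrm{SMod}_g$ and conjugacy class $I$. Thus $I\cong\Gamma_g/\mathrm{SMod}_g$ as a $\Gamma_g$-set.

Let $\mathcal U\subset\mathbb P^{14}$ be the space of smooth plane quartics. Let $\rho:\pi_1(\mathcal U)\to\Gamma_3$ be the monodromy of the universal family, and put $K=\ker\rho$.

**Theorem A.** *We have $K\cong F\times\mathbb Z/3$, where $F$ is free on a basis indexed by the countably infinite set $\Gamma_3/\mathrm{SMod}_3$. The map $\rho$ is onto, and*
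$$H_1(K;\mathbb Q)\cong\mathbb Q[\Gamma_3/\mathrm{SMod}_3]$$
*as $\Gamma_3$-modules.*

Let $\mathcal T$ be the Teichmüller space of $\Sigma_g$, and let $\mathcal H\subset\mathcal T$ be the hyperelliptic locus.

**Theorem B.** *For $g\ge3$, we have $\mathcal T\setminus\mathcal H\simeq\bigvee_{\tau\in I}S^{2g-5}$, and $H_{2g-5}(\mathcal T\setminus\mathcal H;\mathbb Z)\cong\mathbb Z[I]$ as $\Gamma_g$-modules.*

### Previous work

Kuno [Ku] proved that $\rho$ is onto and that $K$ is infinite. The rest of Theorems A and B is due to Harris [H]. Salter [S1] later showed that the monodromy kernel is large in every degree at least four. To my knowledge Harris's is the only previous proof of Theorem A, and it is the one cited in the recent paper [S2].

Following an argument of Mess [M], Harris constructs a Morse function on the pair $(\mathcal T,\mathcal H)$. He uses Wolpert's theorems that the Weil–Petersson metric is geodesically convex and that length functions have positive definite Hessian [W], together with Kerckhoff's properness lemma [Ke]. A Baire category argument separates the critical values, and relative Morse theory gives a handle decomposition. To deduce Theorem A, he constructs a principal bundle, shows that it is connected by Kuno's theorem, and trivializes it by obstruction theory.

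### What is new

The contribution of this paper is the proof. We keep Harris's reduction of Theorem A to Theorem B, but use none of the tools in the previous paragraph. There are three steps.

1. **Shrinking.** The complement of finitely many components of $\mathcal H$ deforms into any ball about the base point that meets them all. The deformation repeats one move: step toward the base point, then step directly away from a component if it is too close. The triangle inequality shows that this works.
2. **Cutting.** In polar coordinates, a ball that has just reached a new component meets it inside a small cap. Cutting off the cap with a hyperplane splits off one sphere.
3. **Quartics.** Normalized abelian differentials identify the space of marked quartics explicitly with $\mathrm{PGL}_3(\mathbb C)\times(\mathcal T\setminus\mathcal H)$. Kuno's surjectivity theorem comes out as a consequence.

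The first two steps involve no derivatives, curvature or general position.

Growing a ball past the components of an arrangement is a familiar idea. Besides [M] and [H], see Allcock and Basak [AB], who work in nonpositive curvature. The Teichmüller metric is not nonpositively curved, and its balls need not be geodesically convex [FR]. Our observation is that the involutions make such convexity unnecessary. Fixing a midpoint by an involution is classical (compare [Kr]), and the move in the first step is a metric version of projected gradient descent.

## 2. Standard facts

Write points of $\mathcal T$ as $[X,h]$, where $h:\Sigma_g\to X$ is a marking, and let $d$ be the Teichmüller metric. For (F1)–(F3) see [FM, Chapters 11–12] and [IT, Chapters 5–6].

**(F1)** The group $\Gamma_g$ acts properly discontinuously on the complex manifold $\mathcal T$ by holomorphic isometries. The marking identifies the stabilizer of $[X,h]$ with $\operatorname{Aut}(X)$.

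**(F2)** Let $p=[X,h]$, and choose a norm on the space $Q(X)$ of holomorphic quadratic differentials. Send $q$ to the point at distance $\|q\|$ from $p$ on the Teichmüller ray determined by $q$. This map is a homeomorphism $Q(X)\to\mathcal T$. For the $L^1$ norm it is $\operatorname{Aut}(X)$-equivariant. (Changing the norm only rescales the rays.) In particular, closed balls in $\mathcal T$ are compact.

**(F3)** Two distinct points lie on a unique Teichmüller line. These lines are isometric copies of $\mathbb R$ and are permuted by $\Gamma_g$. The equality $d(x,z)=d(x,y)+d(y,z)$ holds exactly when $y$ lies on the segment $[x,z]$.

Motion along lines is therefore continuous. Indeed, for $t\ge0$ there is a unique point $w$ with $d(x,w)=t\,d(x,y)$ and $d(y,w)=|1-t|\,d(x,y)$. By uniqueness and the compactness of closed balls, $w$ depends continuously on $(x,y,t)$.

**(F4)** A point of $\mathcal T$ is hyperelliptic exactly when it is fixed by some $\tau\in I$, and then $\tau$ is unique. On a hyperelliptic curve $v^2=P(u)$, a basis of $Q(X)$ is
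$$u^i\,du^2/v^2\quad(0\le i\le2g-2),\qquad u^j\,du^2/v\quad(0\le j\le g-3).$$
See [FK, §III.7] and [FM, §7.4].

From topology we use Whitehead's theorem and the following gluing fact [Ha, §4.G]. On fundamental groups it is van Kampen's theorem.

**(F5)** If $U,V$ are open subsets of a manifold and $U\cap V$ is contractible, then the natural map $U\vee V\to U\cup V$ is a homotopy equivalence. The wedge is taken at any point of $U\cap V$.

For $\tau\in I$, let $\mathcal H_\tau\subset\mathcal T$ be its fixed set. For $J\subset I$ put $\mathcal H_J=\bigcup_{\tau\in J}\mathcal H_\tau$. By (F4), the nonempty closed sets $\mathcal H_\tau$ partition $\mathcal H$. By proper discontinuity, each ball meets only finitely many of them.

The set $I$ is countably infinite. To see this, take a circle in $\Sigma_g/\iota$ enclosing four branch points. It lifts to two disjoint curves $\alpha,\beta$ exchanged by $\iota$. They cut $\Sigma_g$ into pieces of genus $1$ and $g-2$, so they are essential and not isotopic. Their Dehn twists thus generate $\mathbb Z^2$, and the conjugates $t_\alpha^n\iota t_\alpha^{-n}=t_\alpha^nt_\beta^{-n}\iota$ are distinct.

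## 3. Shrinking into a ball

Let $m_\tau(x)$ be the midpoint of $[x,\tau x]$; it depends continuously on $x$. For $x\notin\mathcal H_\tau$, call the line through $x$ and $\tau x$ a *$\tau$-normal*.

**Lemma 1.** *Let $\tau\in I$.*

*(a) The point $m_\tau(x)$ is the unique point of $\mathcal H_\tau$ nearest to $x$. The map $m_\tau$ is constant on each $\tau$-normal.*

*(b) The pair $(\mathcal T,\mathcal H_\tau)$ is homeomorphic to $(\mathbb C^{3g-3},\mathbb C^{2g-1})$. In particular, $\mathcal T\setminus\mathcal H_\tau\simeq S^{2g-5}$.*

*Proof.* (a) We may assume $x\notin\mathcal H_\tau$. Since $\tau$ exchanges $x$ and $\tau x$, it acts on the line through them as the reflection in $m_\tau(x)$. So $m_\tau(x)\in\mathcal H_\tau$, and $m_\tau$ is constant on this line. For $p\in\mathcal H_\tau$,
$$2d(x,p)=d(x,p)+d(p,\tau x)\ge d(x,\tau x).$$
Equality holds exactly when $p\in[x,\tau x]$, that is, when $p=m_\tau(x)$.

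(b) Apply (F2) with the $L^1$ norm at a point of $\mathcal H_\tau$. Then $\tau$ becomes linear, and by (F4) its fixed subspace has dimension $2g-1$. ∎

Fix a nonhyperelliptic point $o\in\mathcal T$, and write
$$|x|=d(o,x),\qquad B_r=\{x:|x|<r\},\qquad p_\tau=m_\tau(o).$$
Thus $B_r$ meets $\mathcal H_\tau$ exactly when $|p_\tau|<r$.

**Lemma 2.** *Let $r>0$, and let $J\subset I$ be a finite set with $|p_\tau|<r$ for all $\tau\in J$. Then the inclusion $B_r\setminus\mathcal H_J\to\mathcal T\setminus\mathcal H_J$ is a homotopy equivalence.*

*Proof.* It suffices to deform any compact subset of $\mathcal T\setminus\mathcal H_J$ into $B_r$, avoiding $\mathcal H_J$ and keeping points of $B_r$ inside $B_r$. The inclusion is then a weak equivalence, and Whitehead's theorem applies.

For large $R>r$ and small $\varepsilon\in(0,r)$, the given compact set lies in the compact set
$$Z=\{x:\ |x|\le R,\ \ d(x,\mathcal H_\tau)\ge\varepsilon\text{ for all }\tau\in J\}.$$
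Take $\varepsilon$ so small that

- $|p_\tau|+\varepsilon<r$ for all $\tau\in J$;
- no point of $\overline{B_R}$ has distance at most $\varepsilon$ from two of the sets $\mathcal H_\tau$, $\tau\in J$.

Move each $x\in Z$ in two steps.

1. Slide $x$ along $[x,o]$ to the point $y$ with $d(x,y)=\varepsilon|x|/(2R)$. This distance is at most $\varepsilon/2$, so the path avoids $\mathcal H_J$.
2. If $d(y,\mathcal H_\tau)\le\varepsilon$ for some $\tau\in J$, slide $y$ along its $\tau$-normal, away from $m_\tau(y)$, to the point $z$ with $d(z,\mathcal H_\tau)=\varepsilon$. Otherwise put $z=y$.

The motion is continuous in $x$, because $\tau$ in step 2 is unique and the step is trivial when $d(y,\mathcal H_\tau)=\varepsilon$.

*The second step is no longer than the first.* Indeed, when it is nontrivial,
$$d(y,z)=\varepsilon-d(y,\mathcal H_\tau)\le d(x,\mathcal H_\tau)-d(y,\mathcal H_\tau)\le d(x,y).$$
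Hence every $w\in[y,z]$ satisfies
$$|w|\le|y|+d(y,z)\le|y|+d(x,y)=|x|.\tag{1}$$
So a nontrivial second step stays in $\overline{B_R}$, at a distance in $(0,\varepsilon]$ from $\mathcal H_\tau$. It therefore stays more than $\varepsilon$ away from the rest of $\mathcal H_J$. Thus $\Phi(x)=z$ defines a map $Z\to Z$. Our homotopy from the inclusion of $Z$ to $\Phi$ avoids $\mathcal H_J$, and it keeps points of $B_r$ inside $B_r$.

*If $|x|\ge r$, then $|z|<|x|$.* Otherwise $|z|=|x|>|y|$, so $z\ne y$, and (1) gives $|z|=|y|+d(y,z)$. By (F3), $o$ lies on the line through $y$ and $z$. This line is a $\tau$-normal, so $m_\tau(z)=m_\tau(o)=p_\tau$. But then $|z|\le|p_\tau|+\varepsilon<r$, a contradiction.

By compactness, $|x|-|\Phi(x)|$ has a positive lower bound on $Z\setminus B_r$. Hence $\Phi^n(Z)\subset B_r$ for large $n$. Repeating the homotopy $n$ times gives the required deformation. ∎

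## 4. Cutting off caps

**Proposition 3.** *There is a homotopy equivalence $\mu:\bigvee_{\tau\in I}S^{2g-5}\to\mathcal T\setminus\mathcal H$ with the following property. Its restriction $\mu_\tau$ to the sphere indexed by $\tau$ is a homotopy equivalence to $\mathcal T\setminus\mathcal H_\tau$, and is null-homotopic in $\mathcal T\setminus\mathcal H_\sigma$ for $\sigma\ne\tau$.*

*Proof.* Apply (F2) at $o$ with a Euclidean norm. This identifies $\mathcal T$ with $\mathbb R^{6g-6}$ so that $|x|$ is the Euclidean norm of $x$. In this proof, "convex" refers to these linear coordinates.

Let $0<c_1<c_2<\cdots$ be the distinct values of $|p_\tau|$. They tend to infinity. Put $c_0=0$. We inductively choose $r_k\in(c_k,c_{k+1})$ and extend $\mu$ to a homotopy equivalence
$$\bigvee_{|p_\tau|\le c_k}S^{2g-5}\longrightarrow B_{r_k}\setminus\mathcal H$$
based at $o$. For $k=0$ the source is a point and the target is a ball, for any $r_0\in(0,c_1)$.

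For $k\ge1$, call $\tau$ *old* if $|p_\tau|<c_k$ and *new* if $|p_\tau|=c_k$. For new $\tau$ put $\ell_\tau(x)=\langle x,p_\tau\rangle/c_k$. Given
$$r_{k-1}<a<b<c_k<r<c_{k+1},$$
cover $B_r$ by the open convex sets
$$V_\tau=\{x\in B_r:\ell_\tau(x)>a\}\quad(\tau\text{ new}),\qquad D=\{x\in B_r:\ell_\tau(x)<b\text{ for all new }\tau\}.$$
Note that $D$ contains $B_{r_{k-1}}$ and meets each cap $V_\tau$.

As $a$ and $r$ tend to $c_k$, the cap $V_\tau$ shrinks to $p_\tau$. Choose $a$ and $r$ so that the caps are disjoint and $V_\tau$ misses $\mathcal H_\sigma$ for all $\sigma\ne\tau$. Fix any $b\in(a,c_k)$.

As $r$ decreases to $c_k$, the compact sets $\mathcal H_\tau\cap\overline{B_r}$, for $\tau$ new, decrease to $\{p_\tau\}$ by Lemma 1(a). Since $\ell_\tau(p_\tau)>b$, we may decrease $r$ so that $D$ misses every new $\mathcal H_\tau$. Set $r_k=r$.

Now each $D\cap V_\tau$ is a nonempty convex set disjoint from $\mathcal H$. By (F5), for every $J\subset I$ the inclusions induce an equivalence
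$$B_r\setminus\mathcal H_J\ \simeq\ (D\setminus\mathcal H_J)\vee\bigvee_{\tau\text{ new}}(V_\tau\setminus\mathcal H_J),\tag{2}$$
where the summand indexed by $\tau$ is attached at a point of $D\cap V_\tau$. We use (2) three times.

- **Take $J=\{\tau\}$ with $\tau$ new.** All summands except $V_\tau\setminus\mathcal H_\tau=V_\tau\setminus\mathcal H$ are convex. By Lemmas 2 and 1(b), the inclusions
$$V_\tau\setminus\mathcal H\ \subset\ B_r\setminus\mathcal H_\tau\ \subset\ \mathcal T\setminus\mathcal H_\tau\simeq S^{2g-5}$$
are therefore homotopy equivalences.

- **Take $J$ to be the set of old involutions.** The caps miss $\mathcal H_J$, so $D\setminus\mathcal H\subset B_r\setminus\mathcal H_J$ is a homotopy equivalence. So is $B_{r_{k-1}}\setminus\mathcal H\subset B_r\setminus\mathcal H_J$, by Lemma 2 applied to both radii. Hence so is $B_{r_{k-1}}\setminus\mathcal H\subset D\setminus\mathcal H$.

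- **Take $J=I$.** The two preceding cases turn (2) into
$$B_{r_k}\setminus\mathcal H\ \simeq\ (B_{r_{k-1}}\setminus\mathcal H)\vee\bigvee_{\tau\text{ new}}S^{2g-5}.$$

For new $\tau$, let $\mu_\tau$ be a homotopy equivalence $S^{2g-5}\to V_\tau\setminus\mathcal H$, based at the attaching point and joined to $o$ by a path in $D\setminus\mathcal H$. It is an equivalence to $\mathcal T\setminus\mathcal H_\tau$ by the first case. For $\sigma\ne\tau$ it is null-homotopic in $\mathcal T\setminus\mathcal H_\sigma$, because the convex set $V_\tau$ misses $\mathcal H_\sigma$. This completes the induction.

Every compact subset of the infinite wedge, or of $\mathcal T\setminus\mathcal H$, lies in a finite stage. So $\mu$ is a weak equivalence, and hence a homotopy equivalence. ∎

**Proof of Theorem B.** It remains to identify the module. The set $\mathcal H_\tau$ is the fixed set of a holomorphic involution, so it is a closed complex submanifold. Its complex codimension is $g-2$ by Lemma 1(b).

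For a $(2g-5)$-cycle $\gamma$ in $\mathcal T\setminus\mathcal H_\tau$, let $\operatorname{lk}_\tau(\gamma)$ be its linking number with $\mathcal H_\tau$. This is the intersection number of $\mathcal H_\tau$ with a chain bounding $\gamma$ in the contractible space $\mathcal T$, using complex orientations. A small normal sphere has linking number $\pm1$. Since $H_{2g-5}(\mathcal T\setminus\mathcal H_\tau)$ is infinite cyclic, $\operatorname{lk}_\tau$ maps it isomorphically to $\mathbb Z$.

Consider the homomorphism
$$H_{2g-5}(\mathcal T\setminus\mathcal H;\mathbb Z)\to\mathbb Z[I],\qquad\gamma\mapsto\sum_{\tau\in I}\operatorname{lk}_\tau(\gamma)\,[\tau].$$
The sum is finite because a bounding chain lies in a ball. The map is equivariant because $\Gamma_g$ preserves complex orientations and $\varphi(\mathcal H_\tau)=\mathcal H_{\varphi\tau\varphi^{-1}}$. By Proposition 3 it sends the basis element $[\mu_\tau]$ to $\pm[\tau]$, so it is an isomorphism. ∎

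## 5. Plane quartics

Now let $g=3$, and fix a symplectic basis $\alpha_1,\alpha_2,\alpha_3,\beta_1,\beta_2,\beta_3$ of $H_1(\Sigma_3;\mathbb Z)$. We use two classical facts [GH, Chapter 2].

**(F6)** A marked curve $(X,h)$ has a unique basis $\omega_1,\omega_2,\omega_3$ of holomorphic $1$-forms with $\int_{h(\alpha_i)}\omega_j=\delta_{ij}$. These forms vary holomorphically over $\mathcal T$ [B]. If $X$ is not hyperelliptic, then $\kappa=[\omega_1:\omega_2:\omega_3]$ embeds $X$ as a smooth plane quartic.

**(F7)** On a smooth quartic $C=\{f=0\}$, the residues $\eta_i=\operatorname{Res}(z_i\Omega/f)$ form a basis of holomorphic $1$-forms. Here
$$\Omega=z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2.$$
The map $[\eta_1:\eta_2:\eta_3]$ is the inclusion $C\subset\mathbb P^2$. In particular, $C$ is not hyperelliptic.

Let $\widetilde{\mathcal U}$ be the space of pairs $(C,h)$, where $C\in\mathcal U$ and $h$ is an isotopy class of markings of $C$. It is a covering space of $\mathcal U$ with monodromy $\rho$, and $\Gamma_3$ acts simply transitively on its fibers. The classifying map
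$$\pi:\widetilde{\mathcal U}\to\mathcal T\setminus\mathcal H,\qquad(C,h)\mapsto[C,h],$$
is continuous and $\Gamma_3$-equivariant.

**Lemma 4.** *There is a homeomorphism $\widetilde{\mathcal U}\cong\mathrm{PGL}_3(\mathbb C)\times(\mathcal T\setminus\mathcal H)$ under which $\pi$ is the second projection.*

*Proof.* By (F6), there is a continuous map
$$\mathrm{PGL}_3(\mathbb C)\times(\mathcal T\setminus\mathcal H)\to\widetilde{\mathcal U},\qquad(A,[X,h])\mapsto\bigl(A\kappa(X),\ A\circ\kappa\circ h\bigr).$$
Conversely, given $(C,h)$, put $A_{ij}=\int_{h(\alpha_j)}\eta_i$, so that $\eta_i=\sum_jA_{ij}\omega_j$. The class of $A$ in $\mathrm{PGL}_3(\mathbb C)$ does not depend on the scaling of $f$, and it is continuous in $(C,h)$.

By (F7), $A\circ\kappa$ is the inclusion of $C$. This property determines $A$, because a projective transformation fixing a smooth quartic pointwise is the identity. Hence $(C,h)\mapsto(A,[C,h])$ is a continuous inverse. ∎

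**Proof of Theorem A.** By Theorem B, $\mathcal T\setminus\mathcal H$ is homotopy equivalent to a wedge of circles indexed by $I\cong\Gamma_3/\mathrm{SMod}_3$. By Lemma 4, $\widetilde{\mathcal U}$ is therefore connected. So $\rho$ is onto, and
$$K=\pi_1(\widetilde{\mathcal U})\cong\pi_1(\mathrm{PGL}_3(\mathbb C))\times\pi_1(\mathcal T\setminus\mathcal H)\cong\mathbb Z/3\times F,$$
where $F$ is free on the loops $\mu_\tau$, $\tau\in I$.

The conjugation action of $\Gamma_3=\pi_1(\mathcal U)/K$ on $H_1(K;\mathbb Q)$ is the action of deck transformations on $H_1(\widetilde{\mathcal U};\mathbb Q)$. Since $\mathbb Z/3$ is finite, the equivariant map $\pi$ induces an isomorphism on $H_1(\,\cdot\,;\mathbb Q)$. Theorem B now gives isomorphisms of $\Gamma_3$-modules
$$H_1(K;\mathbb Q)\cong H_1(\mathcal T\setminus\mathcal H;\mathbb Q)\cong\mathbb Q[\Gamma_3/\mathrm{SMod}_3].\qquad∎$$
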